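\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{C}(\mathcal{S})}
\newcommand{\hb}{\mathfrak{h}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\begin{document}

\title{David straightening of Schwarz reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

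\begin{abstract}
Lee, Lyubich, Makarov and Mukherjee matched the geometrically finite maps of the circle-and-cardioid family with those of the basilica limb of the Tricorn. We extend their correspondence to a bijection between the whole connectedness locus and the whole limb. Every map with connected non-escaping set, including the infinitely renormalizable, Siegel and Cremer maps, is the mating of a unique quadratic anti-polynomial with the reflection map of the ideal triangle group. In arbitrary degree, we construct the mating for every anti-polynomial with connected Julia set that has no irrationally neutral cycle and whose fixed rays land at repelling points. The main tool is an area estimate that permits David surgery at a repelling point even when recurrent critical orbits accumulate on it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

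\subsection{Quadrature domains and Schwarz reflections}
A domain in the Riemann sphere is a \emph{quadrature domain} if the identity map of its boundary extends anti-meromorphically to the inside. The extension is its \emph{Schwarz reflection}. We use the same name for the piecewise defined map on a finite union of disjoint quadrature domains. Iterating such a map splits the sphere into the \emph{tiling set}, where the dynamics resembles that of a reflection group, and the \emph{non-escaping set}, where it resembles that of an anti-polynomial. This paper is about making the second resemblance exact.

\subsection{Ideal polygon groups and matings}
Let $d\ge2$, let $\omega=e^{2\pi i/(d+1)}$, and let $\Pi\subset\D$ be the ideal polygon with vertices $\omega^j$. The \emph{reflection map} (or Nielsen map) $\rho:\D\setminus\Int\Pi\to\D$ acts beyond each side of $\Pi$ as the reflection in that side. On the circle it is topologically conjugate to $\overline z^{d}$. The fixed points of $\rho$ there are parabolic and those of $\overline z^d$ are repelling, so the conjugacy has no quasiconformal extension. In Section~\ref{sec:model} we fix an explicit extension $H$ of unbounded dilatation.

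Let $f$ be a monic centered anti-polynomial of degree $d$ with connected filled Julia set $K(f)$, basin of infinity $\cA(f)$, and B\"ottcher coordinate $b_f$.

\begin{definition}\label{def:mating}
A Schwarz reflection $F$ is the \emph{David mating} of $f$ and $\rho$ if there are a David homeomorphism $\Phi$ of $\hC$ and a conformal isomorphism $\psi:\Phi(\cA(f))\to\D$ such that:
\begin{enumerate}
\item $F\circ\Phi=\Phi\circ f$ on $K(f)$, and $\overline\partial\Phi=0$ a.e.\ on $K(f)$;
\item $\psi$ conjugates $F$ to $\rho$, and $\psi\circ\Phi=H\circ b_f$ on $\cA(f)$.
\end{enumerate}
\end{definition}

Thus $F$ on its non-escaping set $\Phi(K(f))$ is topologically conjugate to $f$ on $K(f)$, conformally on the interior. If $K(f)$ is locally connected, then $F$ is a conformal mating in the sense of \cite{LLMM2}. The definition itself does not require local connectivity.

\subsection{The circle-and-cardioid family and earlier work}
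Let $\heartsuit=p(\D)$, where $p(\mu)=\mu/2-\mu^2/4$. For $a\in\C\setminus(-\infty,-1/12)$, the circle with center $a$ circumscribing $\heartsuit$ touches it at a single point $\alpha_a$. Let $F_a$ be the Schwarz reflection of the union of $\heartsuit$ and the exterior of this circle. These maps form the family $\mathcal S$ of \cite{LLMM1,LLMM2}. Its connectedness locus $\CS$ consists of the parameters for which the non-escaping set $K_a$ contains the critical point $0$. The \emph{basilica limb} $\cL$ of the Tricorn consists of those $c$ for which $f_c(z)=\overline z^2+c$ has connected Julia set and the rays of angles $1/3$ and $2/3$ land together.

Lee, Lyubich, Makarov and Mukherjee \cite[Theorems 1.1, 1.2]{LLMM2} constructed a bijection $\chi$ from the geometrically finite parameters of $\CS$ to those of $\cL$. They showed that such an $F_a$ is a conformal mating of $f_{\chi(a)}$ and $\rho$. Luo, Lyubich and Mukherjee \cite{LLM} extended this to all degrees, and to periodically repelling maps that are at most finitely renormalizable. For infinitely renormalizable maps these papers give only a combinatorial mating, that is, an equality of laminations. They do not treat irrationally neutral cycles.

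Surgery with David maps goes back to Ha\"issinsky \cite{Ha}, who turned repelling points into parabolic ones under assumptions keeping recurrent critical orbits away from them. It was applied to matings with reflection groups in \cite{LMMN}. Its limited range is also noted in the recent work \cite{LMM}, where lattices with cusps are mated with hyperbolic polynomials. For holomorphic quadratic maps, Petersen and Roesch \cite{PR} solved a parallel problem with puzzles, obtaining conjugacies of Julia sets except at some parameters on the main cardioid.

\subsection{Main results}
Our first theorem removes every restriction on the parameter in the main results of \cite{LLMM2}.

\begin{theorem}[Straightening is a bijection]\label{thm:bijection}
The map $\chi$ extends to a bijection $\chi:\CS\to\cL$ such that $F_a$ is the David mating of $f_{\chi(a)}$ and $\rho$ for every $a\ne-1/12$. No other $f_c$ with $c\in\cL$ has $F_a$ as its David mating.
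\end{theorem}

The remaining pair, $a=-1/12$ and $c=-3/4$, is geometrically finite, and it is a conformal mating by \cite{LLMM2,LLM}. Bijectivity cannot be improved to a homeomorphism, since $\chi$ is discontinuous \cite[\S13]{LLMM2}.

\begin{corollary}\label{cor:all}
Every quadratic anti-polynomial with connected Julia set can be mated with $\rho$. For $a\in\CS$, the set $K_a$ is homeomorphic to $K(f_{\chi(a)})$. Some maps in $\mathcal S$ have limit sets of positive area.
\end{corollary}

In degree $d$, call the landing points of the $d+1$ fixed external rays of $f$ its \emph{base points}. Let $P(f)$ be the closure of the forward orbits of the finite critical values.

\begin{theorem}[Mating in arbitrary degree]\label{thm:mating}
Let $f$ have connected Julia set and repelling base points. Suppose that either
\begin{enumerate}
\item[(a)] $f$ has no irrationally neutral cycle, or
\item[(b)] $P(f)$ contains no base point.
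\end{enumerate}
Then the David mating $F$ of $f$ and $\rho$ exists and is unique up to M\"obius conjugacy. Moreover, the pair $(F,\psi)$ determines $f$.
\end{theorem}

In particular, all periodically repelling anti-polynomials with connected Julia set are mateable, whether or not they are infinitely renormalizable. The analytic input is the following estimate.

\begin{theorem}[Area estimate]\label{thm:area}
Let $g$ be a polynomial with connected Julia set, and let $\beta$ be a repelling fixed point. Suppose that either \textup{(a)} $g$ has no irrationally neutral cycle, or \textup{(b)} $\beta\notin P(g)$. Then there are $C,\theta>0$ such that, for small $r$,
$$E(r):=\{z:\ |g^n(z)-\beta|<r\text{ for some }n\ge0\}$$
has area at most $Cr^\theta$.
\end{theorem}

Case (b) is essentially Ha\"issinsky's argument. Case (a) is the new one. It uses the standard technique of first entry maps to nice sets, together with Kiwi's theorem on fibers.

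In degree $d\ge3$ our results stop short of a full bijection. We do not treat parabolic base points, nor maps that have both an irrationally neutral cycle and a base point in $P(f)$. We also do not prove that mating is surjective in those degrees.

\subsection{Organization of the paper}
Section~\ref{sec:back} states the results that we quote. Section~\ref{sec:model} constructs $H$, and Sections~\ref{sec:area} and~\ref{sec:mating} prove Theorems~\ref{thm:area} and~\ref{thm:mating}. In Section~\ref{sec:cc} we show that every $f_c$ with $c\in\cL\setminus\{-3/4\}$ has a David mating in $\mathcal S$. Section~\ref{sec:straight} reverses the surgery and completes the proof of Theorem~\ref{thm:bijection}. Appendix~\ref{app} contains a computation for neutral $2$-cycles.

\section{Background}\label{sec:back}

\noindent\textbf{Notation:}
\begin{itemize}
\item $B(z,r)$ is the open disk with center $z$ and radius $r$.
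\item Powers of maps denote iterates, and ``preperiodic'' includes periodic.
\item $C$ and $\gamma$ denote positive constants that may change from line to line.
\end{itemize}

\subsection{David homeomorphisms}
An orientation-preserving embedding of class $W^{1,1}_{\rm loc}$ is \emph{David} if its dilatation $K$ satisfies $\area\{K>n\}\le Ce^{-\gamma n}$, with respect to spherical area. We use the following facts \cite{Da}, \cite[Chapter 20]{AIM}, \cite{HK}, \cite{Tu}.
\begin{enumerate}
\item[(D1)] Every Beltrami coefficient satisfying this bound is that of a David homeomorphism of $\hC$.
\item[(D2)] If David embeddings $\Phi_1,\Phi_2$ have the same Beltrami coefficient, then $\Phi_2\circ\Phi_1^{-1}$ is conformal.
\item[(D3)] A David map and its inverse are differentiable a.e.\ and preserve null sets. The inverse lies in $W^{1,2}_{\rm loc}$.
\item[(D4)] A sequence of David homeomorphisms of $\hC$ with common constants $C,\gamma$, normalized at three points, has a subsequence converging uniformly to a David homeomorphism.
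\end{enumerate}

\begin{lemma}\label{lem:weyl}
Let $\Phi_1,\Phi_2$ be David embeddings with the same image. If the differential of $\Phi_2^{-1}\circ\Phi_1$ is conformal a.e., then this map is conformal.
\end{lemma}
\begin{proof}
For smooth $u$, Cauchy--Schwarz and the change of variables inequality give, locally,
$$\int|D(u\circ\Phi_1)|\le\Big(\int K_{\Phi_1}\Big)^{1/2}\Big(\int|Du|^2\Big)^{1/2}.$$
Approximating $\Phi_2^{-1}$ by smooth maps, uniformly and in $W^{1,2}$, we get $\Phi_2^{-1}\circ\Phi_1\in W^{1,1}_{\rm loc}$. Now apply Weyl's lemma.
\end{proof}

\subsection{Polynomial dynamics}

\begin{theorem}[Kiwi \cite{Ki}]\label{thm:kiwi}
Let $g$ be a polynomial with connected Julia set $J$ and no irrationally neutral cycle. Let $\beta\in J$ be periodic and $y\in J\setminus\{\beta\}$. There is a finite set $Z\subset J\setminus\{\beta,y\}$ of preperiodic points such that $\beta$ and $y$ lie in different components of $J\setminus Z$.
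\end{theorem}

Every bounded Fatou component of such a polynomial is a Jordan domain, by Roesch and Yin \cite{RY}. We also use Whyburn's separation theorem \cite[VI.3.1]{Wh}: if compact sets $X_1,X_2\subset\hC$ have finite intersection $Z$, and $x_i\in X_i\setminus Z$, then $x_1$ and $x_2$ are separated by a Jordan curve that meets $X_1\cup X_2$ only in $Z$.

\begin{theorem}[Dudko--Lyubich {\cite[Theorem 1.2]{DL}}]\label{thm:dl}
A quadratic polynomial with an irrationally neutral fixed point has an invariant compact set which contains the critical point and on which it is injective.
\end{theorem}

This is needed only on the boundary of the period two hyperbolic component.

\subsection{The family $\mathcal S$}\label{sub:S}
Let $a\in\CS\setminus\{-1/12\}$. The following facts are in \cite[\S\S5, 7--9]{LLMM2}.
\begin{itemize}
\item The tangency at $\alpha_a$ is simple. We call $1/4$ and $\alpha_a$ the \emph{singular points}; they are not counted as cycles.
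\item There is a conformal conjugacy $\psi_a$ from $F_a$ on its tiling set $T_a^\infty$ to $\rho$ on $\D$. The vertex $1$ corresponds to $1/4$, and the other two vertices correspond to $\alpha_a$.
\item An attracting or parabolic cycle attracts the critical orbit. The postcritical set $P(F_a)$ contains all Cremer points and all boundaries of Siegel disks.
\item Preperiodic rays land. Their landing pattern, transported to $\mathbb Q/\Z$ by the circle conjugacy, is the \emph{rational lamination}. It is constant on each hyperbolic component.
\item A parameter with a neutral cycle lies on the boundary of a hyperbolic component of the same period.
\end{itemize}
The last two facts also hold in the Tricorn.

\begin{theorem}[{Luo--Lyubich--Mukherjee \cite[Theorems 1.1, 1.2, 10.1]{LLM}}]\label{thm:llm}
Let $a\in\CS\setminus\{-1/12\}$, and suppose that all cycles of $F_a$ are repelling. Then some periodically repelling $f_c$ has the same rational lamination. If $f_c$ is at most finitely renormalizable, then $a$ is the only parameter of $\CS$ with this lamination.
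\end{theorem}

\section{The ideal polygon group and a model homeomorphism}\label{sec:model}

We write B\"ottcher coordinates logarithmically. Let $\mathcal B$ be the quotient of the upper half-plane $\{\zeta=x+iy:y>0\}$ by $(d+1)\Z$, with the point $i\infty$ added, and let $m(\zeta)=-d\overline\zeta$. The variable $u=e^{-2\pi i\zeta/(d+1)}$ identifies $m$ with $\overline u^d$ on $\hC\setminus\overline\D$. So $b_f:\cA(f)\to\mathcal B$ conjugates $f$ to $m$. The ray of angle $\vartheta$ corresponds to the line $x=-(d+1)\vartheta$, and the fixed rays correspond to integer $x$.

For $j\in\Z/(d+1)$, define a \emph{wedge}
$$S_j=\{\,j+\tfrac14d^{-t}(s+i):\ t\ge0,\ |s|\le1\}.$$
The coordinates $(t,s)$ are quasiconformal, and $m$ acts by $(t,s)\mapsto(t-1,-s)$ for $t\ge1$. Put
$$\cN=\{y\ge 1/(4d)\}\cup\{i\infty\}\cup\bigcup_jS_j.$$
Then $m(\cN)\subset\cN$, and every orbit enters $\cN$. If the first point of the orbit of $\zeta$ in $\cN$ lies in a wedge, let $\tau(\zeta)$ be its coordinate $t$. Otherwise let $\tau(\zeta)=0$.

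Choose small disjoint closed horodisks $\hb_j\subset\D$ of equal size at the vertices $\omega^j$. On $\hb_j$ take a M\"obius coordinate $w$ with $\hb_j=\{\im w\le0\}$ and $\Pi\cap\hb_j=\{|\re w|\le1/2\}\cap\hb_j$. The side joining $\omega^j$ to $\omega^{j+1}$ is then on the right, and $\rho(w)=\pm1-\overline w$ for $\pm\re w\ge1/2$.

\begin{lemma}[Model homeomorphism]\label{lem:H}
There is a locally quasiconformal homeomorphism $H:\mathcal B\to\D$ such that:
\begin{enumerate}
\item $H\circ m=\rho\circ H$ outside $\cN$, and $H^{-1}(\Pi)\subset\cN$;
\item $H(S_j)=\hb_j$, and $t=|\re w|+|\im w|+O(1)$ on $S_j$;
\item the dilatation of $H$ is at most $C(1+\tau)$.
\end{enumerate}
It extends to a conjugacy between $m$ and $\rho$ on the boundary circles.
\end{lemma}
\begin{proof}
On the part $t\ge1$ of $S_j$, set
$$w=(t+\tfrac12)s-it(1-|s|).$$
The derivative has norm $O(t)$ and the Jacobian has modulus $t+(1-|s|)/2$, so the dilatation is $O(t)$. Map the part $t\le1$ by a bi-Lipschitz homeomorphism onto the remaining triangle, with boundary values $(t,\pm1)\mapsto\pm(t+\frac12)$ and $(0,s)\mapsto s/2$. This proves (2). It also gives $H\circ m=\rho\circ H$ on the two sides of $S_j$ for $t\ge1$.

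Let $\Pi^0$ be the closure of $\Pi\setminus\bigcup\hb_j$. Extend $H$ to a bi-Lipschitz map from the closed disk $\{y\ge1/4\}\cup\{i\infty\}$ onto $\Pi^0$.

What remains are the regions $\Delta_j=\{j+y\le x\le j+1-y,\ y\le1/4\}$. Let $\rho_j$ be the reflection in the side joining $\omega^j$ to $\omega^{j+1}$. On the boundary of the trapezoid $\Delta_j\cap\{y\ge1/(4d)\}$, the map $H$ is already defined on the top and on the slanted sides. Define it on the bottom as $\rho_j\circ H\circ m$. This is a bi-Lipschitz homeomorphism onto $\partial\rho_j(\Pi^0)$, and we extend it to a bi-Lipschitz map of the trapezoid onto $\rho_j(\Pi^0)$.

Now $m$ maps $\Delta_j\cap\{y\le1/(4d)\}$ homeomorphically onto the union of the $\Delta_i$ with $i\ne j$ and the $S_i$ with $i\ne j,j+1$. The map $\rho_j$ acts in the same way on the corresponding regions of $\D$. Hence the rule $H=\rho_j\circ H\circ m$ extends $H$ inductively to a homeomorphism satisfying (1), and (3) follows. The successive preimages of the regions $\Delta_j$ shrink to points, as do their counterparts in $\D$. This gives the boundary extension.
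\end{proof}

We fix $H$ from now on.

\section{The area estimate}\label{sec:area}

Let $g$ and $\beta$ be as in Theorem~\ref{thm:area}, and let $J$ be the Julia set. Let $U$ be a small round disk in the linearizing coordinate at $\beta$, and let $h$ be the branch of $g^{-1}$ fixing $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:area}, case (b)]
Take $U$ disjoint from $P(g)$. Choose a disk $B\subset h(U)$ in the basin of infinity whose preimages $g^{-k}(B)$ are pairwise disjoint. For every inverse branch $\phi$ of an iterate of $g$ on $U$, Koebe's theorem gives $\area\phi(B(\beta,r))\le Cr^2\area\phi(B)$. The sets $\phi(B)$ are disjoint and lie in a bounded set. Summing gives $\area E(r)\le Cr^2$.
\end{proof}

For the rest of this section we assume (a). We shall surround $\beta$ by a forward invariant set near which, at every scale, a definite proportion of points never come close to $\beta$.

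\subsection{Tame sets}

\begin{definition}
A disk of radius $r$ is \emph{$\delta$-porous} if it contains a disk of radius $\delta r$ disjoint from $E(\delta)$. A set $S$ is \emph{tame} if for each $A\ge1$ there is $\delta>0$ such that every disk $B(y,r)$ with $r\le1$ and $\dist(y,S)\le Ar$ is $\delta$-porous.
\end{definition}

Subsets and finite unions of tame sets are tame. We make three further observations.

\smallskip
(T1) The forward orbit of a compact subset of the Fatou set stays away from $\beta$, and $J$ is nowhere dense. So disks of radius at least a given $r_0$ are uniformly porous, and only small disks matter in the definition. In particular, compact subsets of the Fatou set are tame.

(T2) Porosity pulls back under an iterate of $g$ with bounded distortion, provided the intermediate images keep a definite distance from $\beta$.

(T3) If $S\subset\C\setminus\{\beta\}$ is compact and $g(S)$ is tame, then $S$ is tame. Indeed, let $r'$ be the diameter of $g(B(y,r))$. The maps $\xi\mapsto(g(y+r\xi)-g(y))/r'$ lie in a compact family of non-constant polynomials. Hence $g(B(y,r/2))$ contains a disk of radius comparable to $r'$ within distance $O(r')$ of $g(S)$, and $|g'|=O(r'/r)$ on $B(y,r)$. So porosity pulls back.

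\begin{lemma}\label{lem:tame}
Let $S\subset\hC\setminus\{\beta\}$ be compact and forward invariant, with $S\cap J$ finite. Then $S$ is tame.
\end{lemma}
\begin{proof}
By (T1) and (T3), it suffices to consider small disks $B(y,r)$ near a periodic point $q\in S\cap J$. Let $x\in S$ satisfy $|x-y|\le Ar$.

Suppose that $q$ is repelling. Apply its return map until either the image of $B(y,(A+1)r)$ reaches a fixed small size, or the image of $x$ leaves a fixed small neighborhood of $q$. The distortion is bounded. In the second case, the image of $x$ lies in a fixed compact subset of the Fatou set. In both cases (T1) and (T2) apply.

Suppose that $q$ is parabolic. A punctured neighborhood of $q$ is covered by attracting petals and finitely many cusps, each of which is a horizontal half-strip in a repelling Fatou coordinate. Orbits in the petals stay away from $\beta$. So $B(y,r)$ is uniformly porous unless, in a repelling Fatou coordinate, it has bounded size and meets the half-strip. In that case an iterate of $g$, acting as a translation, carries $B(y,(A+1)r)$ into a fixed compact part of the repelling petal. There $S$ lies in a compact subset of the Fatou set, and we conclude as before.
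\end{proof}

\subsection{An invariant fence}
For a finite set $Z\subset J$ of preperiodic points, let $\Gamma_Z$ be the union of $Z$, the point $\infty$, the external rays landing on $Z$, and the hyperbolic geodesics of bounded Fatou components that join two points of $Z$. This is a finite graph. Indeed, finitely many rays land on $Z$, and two points lie on the boundary of at most one bounded Fatou component.

\begin{lemma}\label{lem:graph}
For every $y\in J\setminus\{\beta\}$, some $\Gamma_Z$ separates $\beta$ from $y$. Consequently, there is a compact set $\Gamma_0\subset U\setminus\{\beta\}$ separating $\beta$ from $\partial U$, which is the union of a subset of some $\Gamma_Z$ and a compact subset of the Fatou set.
\end{lemma}
\begin{proof}
Take $Z$ from Theorem~\ref{thm:kiwi}. It suffices to show that $J\cap W$ is connected for each component $W$ of $\hC\setminus\Gamma_Z$. This set is open and closed in $J\setminus Z$. If it were disconnected, Whyburn's theorem would give a Jordan curve that separates two of its points and meets $J$ only in $Z$. Each arc of this curve between points of $Z$ lies in one Fatou component. Within that component, it is homotopic relative to its endpoints to a path in $\Gamma_Z$. This follows from Lindel\"of's theorem for the basin of infinity, and from \cite{RY} for bounded components. Hence $\Gamma_Z$ would separate the two points, a contradiction.

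For the second claim, take a slightly smaller disk $U_1\Subset U$. By compactness, a single $\Gamma_Z$ separates $\beta$ from a neighborhood of $J\cap\partial U_1$ (apart from the points lying on $\Gamma_Z$ itself). More precisely, take the union of finitely many of the sets $Z$ above, and let $O$ be the union of the corresponding open sets separated from $\beta$. Put $\Gamma_0=(\Gamma_Z\cap\overline{U_1})\cup(\partial U_1\setminus O)$.
\end{proof}

Let $\ell$ be an end of an edge of $\Gamma_Z$, landing at $z\in Z$. Then the closure of the forward orbit of $\ell$ meets $J$ only in the orbit of $z$ and in parabolic cycles. For external rays this is clear, as their angles are rational. In bounded components, $g$ acts by Blaschke products in Riemann coordinates that extend to the closures. These preserve non-tangential approach to the boundary. So $\ell$ is eventually mapped to a non-tangential arc ending at a periodic boundary point, which is either repelling or the parabolic Denjoy--Wolff point. In both cases the claim follows from the local normal form.

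The set $Z$ may contain preimages of $\beta$. We remove them by an infinite sequence of detours.

\begin{proposition}[Invariant fence]\label{prop:fence}
There is a tame, compact, forward invariant set $X\subset\hC\setminus\{\beta\}$ such that the component $V$ of $\hC\setminus X$ containing $\beta$ lies in $U$.
\end{proposition}
\begin{proof}
Choose a linearizing disk $U'\ni\beta$ with closure disjoint from $\Gamma_0$, and put $\mathcal R=\overline U\setminus U'$. Say that a compact subset of $\mathcal R$ \emph{blocks} if it meets every path in $\overline U$ from $U'$ to $\partial U$.

Let $Z'$ be the set of iterated preimages of $\beta$ in $\Gamma_0$. Choose $k_0$ with $g^{k_0}(Z')\subset\{\beta\}$. For large $k$, put $R=g^{k_0+k}$. For $z\in Z'$, let $D_z$ be the component of $g^{-k_0}(h^k(U))$ containing $z$, and let $D_z'=D_z\cap R^{-1}(U')$. The closed disks $\overline{D_z}$ are disjoint and lie in $\Int\mathcal R$, and $R:D_z\to U$ is proper.

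Let $\lambda$ be the modulus of the multiplier of $\beta$, and let $e$ be the local degree of $g^{k_0}$ at $z$. Then $|R'|\asymp\lambda^{k/e}$ on $\overline{D_z}\setminus D_z'$. Fix $k$ so large that $|R'|>2$ there.

Put $\Gamma_*=\Gamma_0\setminus\bigcup D_z'$. For compact $\Gamma\subset\mathcal R$, define
$$\mathcal T(\Gamma)=\Gamma_*\cup\bigcup_{z\in Z'}\big(\overline{D_z}\cap R^{-1}(\Gamma)\big)\subset\mathcal R.$$
If $\Gamma$ blocks, so does $\mathcal T(\Gamma)$. Indeed, a path from $U'$ to $\partial U$ that misses $\Gamma_*$ must enter some $D_z'$ and then leave $D_z$. The image of this portion under $R$ runs from $U'$ to $\partial U$, so it meets $\Gamma$.

Hence the decreasing intersection $\Gamma_\infty=\bigcap_n\mathcal T^n(\mathcal R)$ blocks. It satisfies $\Gamma_\infty=\Gamma_*\cup Y$, where $Y=\bigcup_z(\overline{D_z}\cap R^{-1}(\Gamma_\infty))$.

Let $X_*$ be the closure of the forward orbit of $\Gamma_*$. By the discussion before the proposition, $X_*\cap J$ is finite and $\beta\notin X_*$. So $X_*$ is tame by Lemma~\ref{lem:tame}. The compact set
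$$X=X_*\cup Y\cup g(Y)\cup\dots\cup g^{k_0+k-1}(Y)$$
is forward invariant and contains $\Gamma_\infty$. It omits $\beta$, because $R(Y)\subset\Gamma_\infty$.

By (T3), it remains to show that $\Gamma_\infty$ is tame. Let $x\in\Gamma_\infty$ and $|x-y|\le Ar$. Apply $R$ until either the image of $x$ lies in $\Gamma_*$, or the image of $B(y,(A+1)r)$ reaches a fixed small size. Since $R$ is expanding near $Y$, this takes finitely many steps and the distortion is bounded. The intermediate images under $g$ stay near $X$, hence away from $\beta$. We conclude by (T2), using the tameness of $\Gamma_*$ in the first case and (T1) in the second.
\end{proof}

\subsection{First entry maps}

\begin{lemma}\label{lem:degree}
Let $G$ be a proper holomorphic map of degree at most $D$ from a bounded simply connected domain onto $B(y,r)$. If $B\subset B(y,r/2)$ is a disk of radius $\delta r$, then
$$\area G^{-1}(B)\ge\kappa\area G^{-1}(B(y,r/2)),\qquad\kappa=\kappa(D,\delta)>0.$$
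\end{lemma}
\begin{proof}
In Riemann coordinates, $G$ is a Blaschke product of degree at most $D$. Wherever it has modulus less than $1/2$, one of its factors has modulus less than $2^{-1/D}$. So each component of $G^{-1}(B(y,r/2))$ has hyperbolic diameter bounded in terms of $D$. Each component contains a preimage of the center of $B$. By the Schwarz lemma, it contains a hyperbolic disk of definite radius that is mapped into $B$. Now apply Koebe's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}, case (a)]
Let $V_n=h^n(V)$ and $E_n=\bigcup_{k\ge0}g^{-k}(V_n)$. The components of $g^{-k}(V_n)$ are components of $\hC\setminus g^{-n-k}(X)$, and the sets $g^{-i}(X)$ increase with $i$. So two such components are disjoint or nested, the deeper one lying inside. In particular, $V_{n+1}\subset V_n$.

Suppose that $z$ first enters $V_n$ at time $k$, and let $W$ be the component of $g^{-k}(V_n)$ containing $z$. The sets $W,g(W),\dots,g^k(W)=V_n$ are pairwise disjoint. Indeed, an inclusion $g^i(W)\subset g^j(W)$ with $i<j$ would bring $z$ into $V_n$ at time $k-j+i$. So all points of $W$ have first entry time $k$, and $E_n$ is a disjoint union of such domains $W$.

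Each critical point lies in at most one of the sets $g^i(W)$. Therefore $G=g^{k+n}:W\to V$ has degree at most $D=2^{\deg g-1}$ on each component of the preimage of a disk in $V$. These components are simply connected, since $G$ is a polynomial.

For $y\in V$, put $r_y=\dist(y,X)$. By tameness there is $\delta>0$ such that each $B(y,r_y/2)$ contains a disk $B_y$ of radius $\delta r_y/2$ disjoint from $E(\delta)$. Choose $L$ with $V_L\subset B(\beta,\delta)$.

A point $z\in W$ with $G(z)\in B_y$ never visits $V_{n+L}$. Before time $k$, it is outside $V_n$. A visit between times $k$ and $k+n$ would give $G(z)\in V_L$. After that, its orbit avoids $B(\beta,\delta)$.

By Besicovitch's theorem, countably many disks $B(y,r_y/2)$ cover $V$ with multiplicity at most an absolute constant $M$. Applying Lemma~\ref{lem:degree} over each $B(y,r_y)\subset V$, we get
$$\area W\le\kappa^{-1}\sum_y\area\big(W\cap G^{-1}(B_y)\big)\le M\kappa^{-1}\area(W\setminus E_{n+L}).$$
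Summing over $W$ gives $\area E_{n+L}\le(1-\kappa/M)\area E_n$. Since $E_0$ is bounded, $\area E_n$ decays exponentially. As $V_n$ contains a disk $B(\beta,\gamma\lambda^{-n})$, the theorem follows.
\end{proof}

\section{Conformal mating in arbitrary degree}\label{sec:mating}

\begin{proof}[Proof of Theorem~\ref{thm:mating}]
\emph{Existence.} Let $\beta_j$ be the landing point of the fixed ray in $b_f^{-1}(S_j)$. This wedge stays within bounded hyperbolic distance of the ray, so it also lands at $\beta_j$. The inverse branch of $f$ at $\beta_j$ increases $t$ by one. Hence the part $t\ge n$ of the wedge lies in $B(\beta_j,Ce^{-\gamma n})$. In particular, the closure of $b_f^{-1}(\cN)$ meets $K(f)$ only at the base points.

Let $\mu$ be the Beltrami coefficient of $H\circ b_f$ on $\cA(f)$, extended by $0$ to $K(f)$. If $\tau(b_f(z))>n$, then the orbit of $z$ under $f^2$ comes within $Ce^{-\gamma n}$ of a base point. By Theorem~\ref{thm:area} for $g=f^2$, such points have total area at most $Ce^{-\gamma n}$. By Lemma~\ref{lem:H}(3) and (D1), $\mu$ is the Beltrami coefficient of a David homeomorphism $\Phi$. By (D2), the map $\psi=H\circ b_f\circ\Phi^{-1}$ is conformal. Define
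$$F=\Phi\circ f\circ\Phi^{-1}\ \text{ on }\Phi(K(f)),\qquad F=\psi^{-1}\circ\rho\circ\psi\ \text{ on }\psi^{-1}(\D\setminus\Int\Pi).$$

Clearly $F$ is anti-holomorphic on $\psi^{-1}(\D\setminus\Pi)$. Let $z\in K(f)$ be a point other than a base point. By Lemma~\ref{lem:H}(1), we have $F\circ\Phi=\Phi\circ f$ in a neighborhood of $z$. If $z$ is not critical, then $\overline{\Phi\circ f}$ is a David embedding near $z$. Its Beltrami coefficient is $\mu$: on $\cA(f)$ it is a conformal map composed with $\Phi$, and on $K(f)$ the coefficient vanishes a.e. By (D2), $F$ is anti-holomorphic near $\Phi(z)$. The critical points are removable singularities.

By Lemma~\ref{lem:H}(2), $\rho$ changes the coordinate $t$ by a bounded amount. So $F$ is continuous at the points $\Phi(\beta_j)$. It is the identity on the boundary of its domain, hence it is a Schwarz reflection, and it satisfies Definition~\ref{def:mating}.

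\emph{Uniqueness.} The definition prescribes the Beltrami coefficient of $\Phi$. By (D2), $\Phi$ is unique up to a M\"obius map, and hence so is $F$.

Suppose that $f_1$ and $f_2$ yield the same pair $(F,\psi)$, by means of $\Phi_1$ and $\Phi_2$. Then $\Phi_2^{-1}\circ\Phi_1$ equals $b_{f_2}^{-1}\circ b_{f_1}$ on $\cA(f_1)$. By (D3), its differential is conformal a.e.\ on $K(f_1)$. By Lemma~\ref{lem:weyl}, it is a M\"obius map. It conjugates $f_1$ to $f_2$ and is tangent to the identity at $\infty$. Since both maps are centered, $f_1=f_2$.
\end{proof}

\section{The circle-and-cardioid family}\label{sec:cc}

From now on $d=2$. Put $\cL^*=\cL\setminus\{-3/4\}$ and $\mathcal C^*=\CS\setminus\{-1/12\}$.

For $c\in\cL^*$, the map $f_c$ has two base points: the landing point $\alpha$ of the rays $1/3$ and $2/3$, and the landing point $\beta$ of the ray $0$. Both are repelling, since $\cL^*$ misses the closure of the period one component \cite[\S2.2]{LLMM2}. They are distinct, since an orientation-reversing germ cannot fix three rays. No other rays land at $\alpha$ or $\beta$, because $0$, $1/3$ and $2/3$ are the only angles fixed by $f_c^2$.

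\subsection{Dynamics near the singular points}

\begin{lemma}\label{lem:local}
Let $a\in\mathcal C^*$, and let $x$ be a singular point.
\begin{enumerate}
\item If the vertex $\omega^j$ corresponds to $x$, then $|\psi_a^{-1}(w)-x|\le C/(1+|w|)$ on $\hb_j$.
\item Some neighborhood of $x$ contains no forward orbit in $K_a$ other than $\{x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a coordinate $\xi$ near $x$ with $|z-x|=O(1/|\xi|)$ and the following properties. The complement of the domain of $F_a$ lies between two curves asymptotic to $\re\xi=\pm1/2$. The reflections in these curves are
$$\xi\mapsto\pm1-\overline\xi+O(1/|\xi|).$$
For $x=1/4$, take $z=1/4-1/(4\xi^2)$. Then $\heartsuit$ corresponds to $|\re\xi|>1/2$, and there is no error term. For $x=\alpha_a$, take a M\"obius map sending the two distinct osculating circles at $\alpha_a$ to the two lines.

While an orbit stays near $x$, the map $F_a$ decreases $|\re\xi|$ by nearly $1$ at each step, until the orbit falls between the curves. This proves (2).

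On the half-strip $\Pi\cap\hb_j$, Ahlfors' distortion theorem gives $|\im\xi|\ge\gamma|\im w|$ for $\im w\le-R_0$, with $R_0$ large. Any $w$ with $\im w\le-R_0$ is obtained from a point of this half-strip by $k\ge|\re w|-1/2$ alternating reflections, which preserve $\im w$. The point $\psi_a^{-1}(w)$ is obtained by the corresponding reflections in the two curves. While $|\xi|$ is large, each reflection after the first raises $|\re\xi|$ by at least $9/10$, and each changes $\im\xi$ by at most $1/10$. By induction $|\xi|$ stays large, and $|\xi|\ge\gamma|w|$ at the end.

This proves (1) for $\im w\le-R_0$. The rest of $\hb_j$ is within bounded hyperbolic distance of this region. By Koebe's theorem, $\log|\psi_a^{-1}-x|$ is Lipschitz in the hyperbolic metric, so (1) holds there too.
\end{proof}

For $a\in\mathcal C^*$, put $b_a=H^{-1}\circ\psi_a$ and $\cN_a=b_a^{-1}(\cN)$. Define $G_a:\hC\to\hC$ by
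$$G_a=F_a\ \text{ on }K_a,\qquad G_a=b_a^{-1}\circ m\circ b_a\ \text{ on }T_a^\infty.$$
By Lemma~\ref{lem:local}(1), the closure of $\cN_a$ meets $K_a$ only at the singular points, and $G_a$ is continuous there. Off this closure, $G_a=F_a$. So $G_a$ is an orientation-reversing branched covering of degree two, with critical points $0$ and $o=b_a^{-1}(i\infty)$.

The preimages of vertical lines under $b_a$ are external rays for $G_a$, and we label them as for anti-polynomials. The rational ones approach the circle non-tangentially in the coordinate $\psi_a$. By Lindel\"of's theorem, they land where the corresponding rays of \cite{LLMM2} do. They therefore define the rational lamination of $F_a$. (We orient angles so that they increase in the positive direction around $K_a$.)

\subsection{Keeping the postcritical set away from the base points}
We refer to the singular points as the base points of $G_a$. A \emph{ray pair} is the closure of the union of two rational rays with a common landing point.

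\begin{lemma}\label{lem:separate}
Let $f=f_{c_0}$, with $c_0\in\cL^*$, be either super-attracting of period greater than two, or periodically repelling and infinitely renormalizable. Let $G$ be a map $f_c$ with $c\in\cL^*$, or a map $G_a$ with $a\in\mathcal C^*$. If $G$ has the same rational lamination as $f$, then its postcritical set contains no base point.
\end{lemma}
\begin{proof}
Let $x$ be a base point of $f$. We first find finitely many ray pairs such that each point of $P(f)$ is separated from $x$ by one of them.

Suppose that $f$ is super-attracting, and let $W$ be a bounded periodic Fatou component. If $x\in\partial W$, then $x$ is on the boundary of every component of the cycle. These components would be separated from one another by the rays landing at $x$, of which there are at most two. So $x\notin\overline W$.

The regulated tree spanned by the base points and the critical cycle is forward invariant. It meets the boundaries of the periodic components in a finite forward invariant set. The arc of this tree from $x$ to $W$ thus enters $\overline W$ at a preperiodic cut point. Two rays landing there separate $x$ from $W$.

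Suppose that $f$ is infinitely renormalizable. We claim that $x\notin P(f)$. Otherwise, for each renormalization period $q$, all $q$ small Julia sets contain $x$. Two of them have no other common point \cite[Theorem 7.3]{Mc}; the proof given there does not use orientation.

Let $U$ be a small linearizing disk at $x$. The critical small Julia set is not contained in $\overline U$, so for every $j$ it contains a continuum that $f^j$ maps onto a continuum joining $x$ to $\partial U$. Hence each small Julia set meets the finite set $\Gamma_0\cap J$ of Lemma~\ref{lem:graph}. This bounds $q$, a contradiction.

Since $f$ has no bounded Fatou components, the graphs $\Gamma_Z$ consist of rays. By Lemma~\ref{lem:graph} and the compactness of $P(f)$, the required ray pairs exist.

It remains to see that the lamination determines on which side of a ray pair each point of the critical orbit lies. The critical value is the landing point of a rational ray exactly when the two preimages of this ray land together. This does not happen for $f$, hence not for $G$.

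The side of a ray pair that omits the critical value has two univalent preimages, each bounded by a ray pair. So the way in which the four preimage rays are paired determines the side containing the critical value. Applying this to the $k$-th preimages of a given ray pair determines the side containing the $k$-th image of the critical value. Thus the corresponding ray pairs separate the critical orbit of $G$ from the corresponding base point.
\end{proof}

\begin{lemma}\label{lem:neutral}
\begin{enumerate}
\item If $c\in\cL^*$ and $f_c$ has an irrationally neutral cycle, then $P(f_c)$ contains no base point.
\item If $a\in\mathcal C^*$ and $F_a$ has an irrationally neutral cycle of period greater than two, then $P(F_a)$ contains no singular point.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that the period exceeds two. The parameter lies on the boundary of a hyperbolic component of that period. The critical orbit is infinite and there is no parabolic cycle. So every rational ray lands at a non-critical iterated preimage of a repelling cycle or of a singular point. Such landing is stable under perturbation.

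Hence the rational lamination is that of the center of the component. By \cite[Theorem 1.2]{LLMM2} in case (2), it is the lamination of a super-attracting $f_{c_0}$ of the same period. Now apply Lemma~\ref{lem:separate}.

It remains to treat $f_c$ with a neutral $2$-cycle. Then $c$ is on the boundary of the component containing $-1$. Let $Y_0\ni0$ be the closed region between the ray pairs $\{1/3,2/3\}$ and $\{1/6,5/6\}$, and let $Y_1$ be the closed region cut off by $\{1/3,2/3\}$ that contains the critical value. Throughout the component, the critical orbit and the $2$-cycle alternate between $Y_0$ and $Y_1$. By continuity this holds at $c$, so $\beta\notin P(f_c)$.

Since $\alpha$ is repelling, truncating and thickening $Y_0$ as in \cite{Mi} gives a quadratic-like restriction $g$ of $f_c^2$. Its Julia set is connected, and it has a neutral fixed point. Moreover, $g^{-1}(\alpha)=\{\alpha,-\alpha\}$. By the Straightening Theorem \cite{DH} and Theorem~\ref{thm:dl}, $g$ is injective on the closure $Q$ of its critical orbit.

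If $\alpha\in P(f_c)$, then $\alpha\in Q$. An orbit can enter a small linearizing disk at $\alpha$ for the first time only from a neighborhood of $-\alpha$. So $-\alpha\in Q$ as well, contradicting injectivity.
\end{proof}

\subsection{The mating map}

\begin{proposition}\label{prop:M}
For each $c\in\cL^*$, the David mating of $f_c$ and $\rho$ exists. After a M\"obius conjugacy it is a map $F_a$ with $a\in\mathcal C^*$, and $\psi=\psi_a$. The resulting map $\mathbf M:\cL^*\to\mathcal C^*$ is injective.
\end{proposition}
\begin{proof}
The mating $F$ exists by Theorem~\ref{thm:mating} and Lemma~\ref{lem:neutral}(1). We identify it as in \cite[Appendix A]{LLMM2}.

The interior of its domain consists of two Jordan quadrature domains touching at $\Phi(\alpha)$. One of them, $\Omega_1$, is bounded by two sides of $\psi^{-1}(\Pi)$; the other, $\Omega_2$, is bounded by the third side. A point of $\psi^{-1}(\Int\Pi)$ has two preimages in $\Omega_1$ and one in $\Omega_2$. By \cite[Proposition 4.3]{LLMM2}, $\Omega_2$ is a round disk, and $\Omega_1$ is the univalent image of $\D$ under a quadratic rational map $R$.

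The critical points of $F$ correspond to the critical points of $R$ outside $\overline\D$. There is exactly one, so the other critical point of $R$ is on the unit circle. We normalize so that these critical points are $\infty$ and $1$, with $R(\infty)=\infty$, $R(0)=0$ and $R(1)=1/4$. Then $R=p$ and $\Omega_1=\heartsuit$.

The critical value $\infty$ is non-escaping and lies outside $\overline\heartsuit$, so it lies in $\Omega_2$. Thus $F=F_a$ for some $a\in\CS$. The cusp $1/4$ is neither on a regular analytic side of $\psi^{-1}(\Pi)$ nor on the circumcircle. So $1/4=\Phi(\beta)$, and $\psi=\psi_a$.

For $a=-1/12$, the critical orbit converges to $\alpha_a$ inside $\Int K_a$ \cite[Propositions 5.5, 5.6]{LLMM2}. This is impossible here, as $\alpha$ is repelling. Injectivity follows from Theorem~\ref{thm:mating}.
\end{proof}

\section{Straightening}\label{sec:straight}

\subsection{Reversing the surgery}
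The Beltrami coefficient needed to undo the mating does not satisfy the David condition. We truncate it and prove the David condition for the inverses of the solutions.

\begin{proposition}[Straightening]\label{prop:inverse}
Let $a\in\mathcal C^*$. If $P(F_a)$ contains no singular point, then $a\in\mathbf M(\cL^*)$.
\end{proposition}
\begin{proof}
Write $G=G_a$, and write $\tau$ for $\tau\circ b_a$, extended by $0$ to $K_a$. Use a M\"obius coordinate in which $o=\infty$. For a singular point $x$, let $W_x(n)$ be the part $t>n$ of the one or two wedges $b_a^{-1}(S_j)$ landing at $x$.

Let $\nu$ be the Beltrami coefficient of $b_a$, extended by $0$ to $K_a$. It is $G$-invariant, and its dilatation satisfies $K_\nu\le C(1+\tau)$. For $N\ge1$, put $\nu_N=\nu$ on $\{\tau\le N\}$ and $\nu_N=0$ elsewhere. Then $\nu_N$ is $G$-invariant outside the sets $W_x(N)$.

Let $\Psi_N$ be the quasiconformal map with coefficient $\nu_N$ such that $\Psi_N\circ b_a^{-1}=u+o(1)$ at $i\infty$. Put $\Theta_N=\Psi_N^{-1}$. The maps $\Psi_N\circ b_a^{-1}$ are normalized and univalent on $\{y>1/8\}$, so we may assume that they converge there. Also, the sets $\Psi_N(\hC\setminus b_a^{-1}\{y>1/4\})$ lie in a fixed disk.

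\smallskip
\emph{Step 1: the inverse branch at a singular point.}
By Lemma~\ref{lem:local}(2), and since orbits in $T_a^\infty$ tend to $o$, there is a closed disk $\Delta$ about $x$ that contains no forward $G$-orbit other than $\{x\}$. We may assume that $G$ is injective on $\Delta$; let $h=(G|_\Delta)^{-1}$.

The compact neighborhoods $\Lambda_n=\{z:z,\dots,G^n(z)\in\Delta\}$ decrease to $\{x\}$. Once $\Lambda_n\subset G(\Delta)$, we have $h(\Lambda_n)\subset\Lambda_{n+1}$. So on a small closed disk $\overline U$ about $x$, all $h^n$ are defined and converge uniformly to $x$. Fix $L$ with $h^L(\overline U)\subset U$.

\smallskip
\emph{Step 2: a Koebe estimate.}
Shrink $U$ so that it misses $P(F_a)$ and $b_a^{-1}\{y\ge1/4\}$. Arrange also that the component $U'$ of $G^{-1}(U)$ not containing $x$ misses $\cN_a$. Since $\cN_a$ is forward invariant, all pullbacks of $U'$ miss $\cN_a$. Each of them is therefore mapped onto $U$ conformally or anti-conformally, both for the standard structure and for every $\nu_N$.

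For large $n$, the set $\{\tau>n\}$ is the union, over both singular points, of $W_x(n)$ and its copies in $U'$ and in the pullbacks of $U'$. Fix a disk $B\Subset U\cap T_a^\infty$ whose iterated preimages are pairwise disjoint. Comparing with the copies of $B$, as in case (b) of Theorem~\ref{thm:area}, we get for $n\ge n_0$
\begin{equation}\label{eq:koebe}
\area\Psi(\{\tau>n\})\le C\sum_x\area\Psi(W_x(n)).
\end{equation}
Here $\Psi$ is the identity or one of the $\Psi_N$. The constant depends only on a lower bound for the inner radius of $\Psi(B)$, and on a lower bound for the distance from $\partial\Psi(U)$ to the image of a fixed disk $U_1\Subset U$ containing $B$ and $W_x(n_0)$. Both are controlled by the modulus of continuity of $\Psi^{-1}$.

\smallskip
\emph{Step 3: the maps $\Theta_N$ are equicontinuous.}
By Lemmas~\ref{lem:H}(2) and~\ref{lem:local}(1), we have $\area W_x(n)=O(n^{-2})$. By \eqref{eq:koebe} with $\Psi=\mathrm{id}$, the function $K_\nu$ is integrable over the sphere. In the spherical metric,
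$$\int|D\Theta_N|^2=\int K_{\nu_N}\le\int K_\nu<\infty.$$
By the Courant--Lebesgue lemma, the normalized homeomorphisms $\Theta_N$ are equicontinuous. In particular, \eqref{eq:koebe} holds uniformly in $N$.

\smallskip
\emph{Step 4: the maps $\Theta_N$ are uniformly David.}
Let $A=U\setminus h^L(\overline U)$. By equicontinuity, the annuli $\Psi_N(A)$ have modulus at least some $m_0>0$.

The wedges meet $A$ only where $t\le t_0$, for some constant $t_0$, and $G$ decreases $t$ by one. So $G^{iL}:h^{iL}(A)\to A$ preserves $\nu_N$ whenever $iL+t_0\le N$. For these $i$, the disjoint nested annuli $\Psi_N(h^{iL}(A))$ all have modulus at least $m_0$. They surround $\Psi_N(W_x(n))$ when $(i+1)L+n_0\le n$.

By the Gr\"otzsch inequality and the area--modulus inequality, $\area\Psi_N(W_x(n))\le Ce^{-\gamma n}$ for $n\le N$. By \eqref{eq:koebe}, the same bound holds for $\area\Psi_N(\{\tau>n\})$. The dilatation of $\Theta_N$ at $\Psi_N(z)$ is at most $C(1+\tau(z))$, and it equals $1$ when $\tau(z)>N$. Hence the $\Theta_N$ are David with common constants. By (D4), a subsequence converges uniformly to a David homeomorphism $\Phi$.

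\smallskip
\emph{Step 5: the limit.}
On each compact subset of $T_a^\infty$, we have $\nu_N=\nu$ for large $N$. So $b_a\circ\Phi$ is conformal on $\Phi^{-1}(T_a^\infty)$.

Let $K=\Phi^{-1}(K_a)$. Since $\overline\partial\Theta_N=0$ a.e.\ on $\Psi_N(K_a)$, the Cauchy--Schwarz inequality gives
$$\int_K|\overline\partial\Theta_N|\le C\big(\area(\Theta_N(K)\setminus K_a)\big)^{1/2}.$$
The right side tends to $0$, because $\Theta_N(K)$ lies in shrinking neighborhoods of the compact set $K_a$. As $\Theta_N\to\Phi$ weakly in $W^{1,2}$, we get $\overline\partial\Phi=0$ a.e.\ on $K$.

Put $f=\Phi^{-1}\circ G\circ\Phi$. Off $K$, it is conformally conjugate to $m$. Consider a point of $K$ whose image under $\Phi$ is neither singular nor critical. Near it, $f=\Phi^{-1}\circ(F_a\circ\Phi)$, and the differential of $f$ is anti-conformal a.e. By Lemma~\ref{lem:weyl}, applied after a complex conjugation in the source, $f$ is anti-holomorphic there. The three remaining points are removable.

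So $f$ is a quadratic anti-polynomial with $K(f)=K$. By our normalization, $f=f_c$ for some $c$, and $b_f=b_a\circ\Phi$. The rays $1/3$ and $2/3$ land at $\Phi^{-1}(\alpha_a)$, so $c\in\cL$. Moreover $c\neq-3/4$, since this landing point is not in $P(f)$. Thus $F_a$ is the David mating of $f_c$ and $\rho$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
By Proposition~\ref{prop:M}, the map $\mathbf M$ is injective. To prove surjectivity, let $a\in\mathcal C^*$. There are three cases.

\smallskip
1) \emph{$F_a$ has an attracting or parabolic cycle, or an irrationally neutral cycle of period greater than two.} Then $P(F_a)$ contains no singular point, by Subsection~\ref{sub:S} or Lemma~\ref{lem:neutral}(2). So Proposition~\ref{prop:inverse} applies.

\smallskip
2) \emph{$F_a$ has an irrationally neutral $2$-cycle.} Let $\lambda$ be the multiplier of $F_a^2$ at the point of this cycle in $\heartsuit$.

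The multiplier maps the period two component of $\cL$ onto $\D$ \cite[\S2.2]{LLMM2}. Taking a limit, we find $c\in\overline\cL$ with a $2$-cycle of multiplier $\lambda$. The points of $\overline\cL\setminus\cL^*$ are parabolic, so $c\in\cL^*$. Replacing $c$ by $\overline c$ if necessary, we may assume that the multiplier is $\lambda$ at the point of the cycle lying in $Y_0$.

The map $\Phi$ conjugates $f_c$ to its mating in a neighborhood of the cycle. By Naishul's theorem \cite{Na}, irrationally neutral multipliers are invariant under orientation-preserving topological conjugacies. So $F_{\mathbf M(c)}$ has a $2$-cycle with multiplier $\lambda$ at its point in $\heartsuit$. By Lemma~\ref{lem:period2}, $\mathbf M(c)=a$.

\smallskip
3) \emph{All cycles of $F_a$ are repelling.} Let $f_c$ be given by Theorem~\ref{thm:llm}. Then $c\in\cL^*$. If $f_c$ is infinitely renormalizable, then Lemma~\ref{lem:separate} and Proposition~\ref{prop:inverse} apply. Otherwise, note that $F_{\mathbf M(c)}$ has the same rational lamination as $f_c$, because $\Phi$ carries rays to rays. So $\mathbf M(c)=a$ by Theorem~\ref{thm:llm}.

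\smallskip
Set $\chi=\mathbf M^{-1}$ on $\mathcal C^*$, and $\chi(-1/12)=-3/4$. A David mating preserves the rational lamination and the conformal dynamics on the Fatou components. These properties characterize the bijection of \cite[Theorem 1.2]{LLMM2}, so $\chi$ extends it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Parameters in the closure of the period one component are geometrically finite, and they are conformally mateable by \cite[Theorem 1.3]{LLM}. Any other $f_c$ with connected Julia set has only two finite fixed points \cite[\S2.2]{LLMM2}. Two of its fixed rays therefore land together, and $f_c$ is conjugate by a rotation to a map in $\cL$. This proves the first claim. The second is immediate from Theorem~\ref{thm:bijection} and the remark following it.

For the third, Buff and Ch\'eritat \cite{BC} found a quadratic polynomial with a Cremer fixed point whose Julia set has positive area. As in case 2) above, choose $c\in\cL^*$ with a $2$-cycle of the same multiplier. The quadratic-like map in the proof of Lemma~\ref{lem:neutral} straightens to that polynomial. So the Julia set of $f_c$ has positive area, and by (D3) so does the limit set of its mating.
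\end{proof}

\appendix

\section{Neutral cycles of period two}\label{app}

A $2$-cycle of $F_a$ has exactly one point in $\heartsuit$. Indeed, the circle reflection maps the exterior disk off itself, and the cardioid reflection is $\xi\mapsto\overline\xi-1$ on its preimage of $\heartsuit$, in the coordinate of Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:period2}
For $|\lambda|=1$, at most one map $F_a$ has a $2$-cycle with multiplier $\lambda$ at its point in $\heartsuit$.
\end{lemma}
\begin{proof}
Let this point be $p(u)$, with $0<|u|<1$. Let $\alpha_a=p(\zeta)$, and let $r$ be the radius of the circumcircle. Near $\mu=u$,
$$F_a^2(p(\mu))=a+\frac{r^2}{p(1/\mu)-\overline a}.$$
Therefore $u$ is a root of
$$16\mu^2\big[(p(\mu)-a)(p(1/\mu)-\overline a)-r^2\big]=(\mu^2-2\mu+4a)(1-2\mu+4\overline a\mu^2)-16r^2\mu^2.$$
On the unit circle, the bracket is non-positive and vanishes at $\zeta$. By symmetry in the circle, the polynomial equals
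$$-\frac2T(\mu-\zeta)(1-\overline\zeta\mu)(\mu-u)(1-\overline u\mu)$$
for some $T>0$.

Put $s=|u|^2$ and $A=1+s-2u$. Comparing the constant and linear terms gives $2aT=-\zeta u$ and $T+2u=-\zeta A$. Taking moduli in the second equation, we obtain
\begin{equation}\label{eq:a}
T=1+s-4\re u,\qquad\zeta=-\frac{\overline A}{A},\qquad a=\frac{u\overline A}{2TA}.
\end{equation}
So $u$ determines $a$. Differentiating, and then using $\overline A=T+2u$ and $A=T+2\overline u$, we find
$$\lambda=-\frac{u^2-2u+4a}{u(1-2u+4\overline au^2)}=-u\,\frac{\overline A}{A}\Big(\frac{T+2}{T+2s}\Big)^2.$$

Write $u=t^2e^{i\vartheta}$ with $0<t<1$. The condition $|\lambda|=1$ reads $T=2t(1+t+t^2)$. By \eqref{eq:a}, this means
$$4\cos\vartheta=(t+1/t)^2-2(t+1/t)-4.$$
Hence we may take $|\vartheta|<\pi$, and $|\vartheta|$ is a strictly increasing function of $t$.

Next, $e^{i\vartheta/2}\overline A=(1-t^2)^2\cos(\vartheta/2)+i(1+t^2)^2\sin(\vartheta/2)$, and $-\lambda$ has twice the argument of this number. Therefore
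$$\tan\frac{\arg(-\lambda)}2=\Big(\frac{1+t^2}{1-t^2}\Big)^2\tan\frac\vartheta2.$$
The modulus of the right side strictly increases with $t$, and its sign is that of $\vartheta$. So $\lambda$ determines $u$, and hence $a$.
\end{proof}

\end{document}
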